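\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}

\def\S{\mathfrak{S}}
\def\Web{\mathrm{Web}}
\def\Cr{\mathrm{Cr}}
\def\Z{\mathbb{Z}}

\begin{document}

\title[Web permutations, lattice paths and the Seidel triangle]{Web permutations, weighted lattice paths\\ and the Seidel triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hwang, Jang and Oh conjectured that the Seidel triangle counts, by first letter, the web permutations whose matching has neither crossings nor nestings. Dong, Lin and Pan deduced this from Nakamigawa's results on expansions of chord diagrams. We give a short proof from the definitions, based on resolving one column of the grid and on an explicit weight on lattice paths. The same argument characterizes these web permutations by the parity of their Lehmer codes, which answers a question of Dong, Lin and Pan.
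\end{abstract}

\keywords{Web permutations; Seidel triangle; Genocchi numbers; lattice paths; Lehmer codes.}
\maketitle

\section{Introduction}

Write $\S_n$ for the symmetric group on $[n]:=\{1,\ldots,n\}$. Hwang, Jang and Oh~\cite{HJO} described the expansion of the Specht basis of shape $(n,n)$ in the $\mathrm{SL}_2$-web basis by means of a set $\Web_n\subseteq\S_n$ of \emph{web permutations}, together with a noncrossing matching $M(\sigma)$ of $[2n]$ attached to each $\sigma\in\S_n$. Both are defined in Section~\ref{sec:web}. Put
$$
M_0^{(n)}:=\{\{1,2\},\{3,4\},\ldots,\{2n-1,2n\}\}
$$
and
$$
f(n,k):=|\{\sigma\in\Web_n: M(\sigma)=M_0^{(n)},\ \sigma_1=k\}|.
$$

The \emph{Seidel triangle}~\cite{Sei} is generated from $s_{0,1}=1$ by taking partial sums in alternating directions. For $n\geq1$,
\begin{equation}\label{eq:seidel}
s_{2n-1,j}=\sum_{i=1}^{j}s_{2n-2,i}\quad(j\in[n]),\qquad
s_{2n,j}=\sum_{i=j}^{n}s_{2n-1,i}\quad(j\in[n+1]).
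\end{equation}
With zeros omitted, rows $1$ to $6$ are $(1)$, $(1)$, $(1,1)$, $(2,1)$, $(2,3,3)$ and $(8,6,3)$. The entries $s_{2n-1,n}$ and $s_{2n,1}$ are the Genocchi numbers and the median Genocchi numbers. The following result was conjectured in~\cite[Conjecture~4.9]{HJO} and proved in~\cite{DLP}.

\begin{thm}[Dong, Lin and Pan]\label{thm:main}
For $1\leq k\leq n$,
$$
f(2n-1,2k-1)=s_{2n-2,k}\qquad\text{and}\qquad f(2n,2k-1)=s_{2n-1,n-k+1}.
$$
\end{thm}

The proof in~\cite{DLP} translates grid configurations into chord diagrams and then applies three results of Nakamigawa. These are the uniqueness of the expansion of an arbitrary chord diagram~\cite[Lemma~1]{N16}, a relation between the multiplicities of two kinds of necklaces~\cite[Lemma~3.2]{N20}, and the evaluation of those multiplicities by the Seidel triangle~\cite[Theorem~3.1]{N20}. The enumeration itself is contained in the last of these.

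Our proof needs neither the translation nor any of the three results. We establish a single recurrence, valid for both parities of $n$, which is~\eqref{eq:seidel} after a change of indices. Here and below $\chi(\mathsf S)\in\{0,1\}$ is the truth value of a statement $\mathsf S$.

\begin{thm}\label{thm:rec}
For $n\geq1$ and $k\in[n+1]$,
\begin{equation}\label{eq:rec}
f(n+1,k)=\chi(k\text{ odd})\sum_{i=1}^{n+1-k}f(n,i).
\end{equation}
\end{thm}

The starting point is that the condition $M(\sigma)=M_0^{(n)}$ can be tested one letter at a time, by a parity check. An explicit linear functional on polynomials performs the same check, because
\begin{equation}\label{eq:ceil}
\lceil (d+1)/2\rceil-\lceil d/2\rceil=\chi(d\text{ even})\qquad(d\in\Z).
\end{equation}
The functional is given by a formula, so we never have to show that two ways of resolving crossings agree. Theorem~\ref{thm:rec} then follows from two applications of
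\begin{equation}\label{eq:three}
(c-a)(d-b)=(b-a)(d-c)+(c-b)(d-a).
\end{equation}

Several ingredients come from earlier work. Identity~\eqref{eq:three} is the Pl\"ucker relation, which Rhoades~\cite{Rho} and Hwang, Jang and Oh~\cite{HJO} use to resolve crossings. The numbers $h(\pi)$ and the reduction to the permutations $\rho_j$ in Section~\ref{sec:proof} are from~\cite{DLP}. The $\rho_j$ correspond to Nakamigawa's diagrams, and the idea of comparing consecutive members of this family is his~\cite{N16,N20}. Our functional is a version of the product of heights that Kenyon and Wilson~\cite{KW} found for Dyck tilings above the zigzag path. Everything we need about these objects is proved below.

Dong, Lin and Pan~\cite[Problem~2.2]{DLP} also asked for a description of the web permutations with matching $M_0^{(n)}$. The parity check supplies one. The \emph{Lehmer code} of $\sigma\in\S_n$ is $(c_1,\ldots,c_n)$, where $c_i:=|\{j>i:\sigma_j<\sigma_i\}|$.

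\begin{prop}\label{prop:code}
A permutation $\sigma\in\S_n$ satisfies $M(\sigma)=M_0^{(n)}$ if and only if every entry of its Lehmer code is even.
\end{prop}

Section~\ref{sec:proof} contains the definitions and the proofs of Theorems~\ref{thm:rec} and~\ref{thm:main}. Proposition~\ref{prop:code} is proved in Section~\ref{sec:code}. The results of~\cite{DLP} on $\gamma$-coefficients are independent of Theorem~\ref{thm:main} and are not considered here.

\section{Weighted lattice paths and proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Web permutations}\label{sec:web}

We recall the construction in~\cite{HJO}. In an $n\times n$ grid, let $(i,j)$ be the cell in the $i$th column from the left and the $j$th row from the bottom. Given $\pi\in\S_n$, mark the cells $(i,\pi_i)$, and join each mark to the left boundary and to the top boundary by straight lines. The lines cross in the cells of
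$$
\Cr(\pi):=\{(i,j):\pi_i<j,\ i<\pi^{-1}(j)\}.
$$
For $E\subseteq\Cr(\pi)$, the configuration $G(\pi,E)$ has an \emph{elbow} in place of each crossing in $E$. An elbow joins the left side of its cell to the bottom, and the top to the right side.

Let $(i,j)$ be a crossing of $G(\pi,E)$ with no other crossing weakly to its northwest. It can be resolved in two ways:
\begin{itemize}
\item \emph{smoothing} adds $(i,j)$ to $E$;
\item \emph{switching} keeps $E$ and exchanges the letters $\pi_i$ and $j$ in $\pi$.
\end{itemize}
Start from $G(\pi,\emptyset)$ and resolve crossings, each time in both ways, until none is left. We always take the highest crossing in the leftmost column that contains one. Let $\Web(\pi)$ be the set of permutations underlying the final configurations. Then $\Web_n:=\Web(id_n)$, where $id_n=12\cdots n$. (The definition in~\cite{HJO} permits any admissible order, all of which give the same set. Only the order just fixed is used here.)

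Label the rows $1,\ldots,n$ upwards along the left boundary, and the columns $n+1,\ldots,2n$ rightwards along the top boundary. The strands of $G(\sigma,\Cr(\sigma))$ pair these labels, and this pairing is $M(\sigma)$. In~\cite{DLP} all labels are smaller by one.

For $\pi\in\S_n$ and $\pi_1\leq k\leq n$, define $\pi/k\in\S_{n-1}$ as follows: exchange the letters $\pi_1$ and $k$, delete the first letter (now $k$), and subtract $1$ from the letters greater than $k$. For example, $24135/3=3124$. We allow the empty permutation $\emptyset$, with $\Web(\emptyset)=\{\emptyset\}$ and with $M(\emptyset)=M_0^{(0)}$ the empty matching.

\begin{lem}\label{lem:column}
Let $\pi,\sigma\in\S_n$ with $n\geq1$, and put $k=\sigma_1$.
\begin{enumerate}
\item[(i)] $\sigma\in\Web(\pi)$ if and only if $k\geq\pi_1$ and $\sigma/k\in\Web(\pi/k)$.
\item[(ii)] $M(\sigma)=M_0^{(n)}$ if and only if $k$ is odd and $M(\sigma/k)=M_0^{(n-1)}$.
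\end{enumerate}
\end{lem}

\begin{proof}
(i) The crossings in the first column of $G(\pi,\emptyset)$ are the cells $(1,j)$ with $j>\pi_1$. We smooth them from the top down until we switch one or run out. Thus the mark of this column can end in any row $k\geq\pi_1$, and the letters $\pi_1$ and $k$ have then been exchanged. No later crossing lies in column $1$ or row $k$. With these deleted, the rest of the process is the resolution of $G(\pi/k,\emptyset)$.

(ii) The first column of $G(\sigma,\Cr(\sigma))$ has horizontal segments below row $k$, the mark in row $k$, and elbows above it. Hence it joins the labels $k$ and $k+1$. The strand leaving it to the right in row $j$ comes from label $j$ if $j<k$, and from label $j+1$ if $j>k$. In the other columns, row $k$ contains only vertical segments, and deleting column $1$ and row $k$ leaves $G(\sigma/k,\Cr(\sigma/k))$. So $M(\sigma)$ arises from $M(\sigma/k)$ by adding $2$ to all labels $\geq k$ and inserting the pair $\{k,k+1\}$. This gives (ii).
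\end{proof}

For $\pi\in\S_n$, let $h(\pi)$ be the number of $\sigma\in\Web(\pi)$ with $M(\sigma)=M_0^{(n)}$. Then $h(\emptyset)=1$, and Lemma~\ref{lem:column} shows that for $n\geq1$,
\begin{align}
h(\pi)&=\sum_{k=\pi_1}^{n}\chi(k\text{ odd})\,h(\pi/k),\label{eq:h}\\
f(n,k)&=\chi(k\text{ odd})\,h(id_n/k)\qquad(k\in[n]).\label{eq:f}
\end{align}
These two formulas are all that we shall use about grids and matchings.

\subsection{Weighted lattice paths}

Let $R_n$ be the $\Z$-span of the squarefree monomials of degree $n$ in $x_1,\ldots,x_{2n}$. Read such a monomial as a path of $2n$ steps $\pm1$ from height $0$ to height $0$, whose $i$th step goes down exactly when $x_i$ occurs. Negative heights are allowed. Give a down step starting at height $d$ the weight $\lceil d/2\rceil$. Let $L:R_n\to\Z$ be the linear map sending each monomial to the product of the weights of its down steps. In particular, $L(1)=1$.

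For $k\in[2n-1]$, define the linear map $I_k:R_{n-1}\to R_n$ by
$$
I_kP:=(x_{k+1}-x_k)\,P(x_1,\ldots,x_{k-1},x_{k+2},\ldots,x_{2n}).
$$

\begin{lem}\label{lem:L}
For $P\in R_{n-1}$ and $k\in[2n-1]$, we have $L(I_kP)=\chi(k\text{ odd})\,L(P)$.
\end{lem}

\begin{proof}
We may assume that $P$ is a monomial. Let $d$ be the height of its path after $k-1$ steps, so that $d\equiv k-1\pmod 2$. The two terms of $I_kP$ insert at this point an up-down pair and, with a minus sign, a down-up pair. The new down step has weight $\lceil(d+1)/2\rceil$ or $\lceil d/2\rceil$, respectively, and all other steps keep their heights. Now apply~\eqref{eq:ceil}.
\end{proof}

To $\pi\in\S_n$ we attach the polynomial
$$
P_\pi:=\prod_{i=1}^n(x_{n+i}-x_{\pi_i})\in R_n.
$$

\begin{lem}\label{lem:tel}
Let $\pi\in\S_n$ with $n\geq1$. Put $r=\pi_1$ and $y_v=x_{n+\pi^{-1}(v)}$ for $v\in[n]$. For $r\leq j\leq n$,
\begin{equation}\label{eq:tel}
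\sum_{k=r}^{j}I_kP_{\pi/k}
=(x_{j+1}-x_r)\prod_{\substack{1\leq v\leq j\\ v\neq r}}(y_v-x_v)\prod_{j<v\leq n}(y_v-x_{v+1}).
\end{equation}
Consequently, $h(\pi)=L(P_\pi)$.
\end{lem}

\begin{proof}
Denote the right side of~\eqref{eq:tel} by $T_j$, and put
$$
Q_k:=\prod_{\substack{1\leq v<k\\ v\neq r}}(y_v-x_v)\prod_{k<v\leq n}(y_v-x_{v+1}).
$$
In passing from $\pi$ to $\pi/k$, the index $n+i$ of each position $i\geq2$ becomes $n+i-2\geq k$, and $I_k$ restores it. A letter $v>k$ becomes $v-1$, which $I_k$ raises to $v+1$. Letters smaller than $k$ keep their values, and if $k>r$ then $r$ takes the place of $k$. Therefore
$$
I_rP_{\pi/r}=(x_{r+1}-x_r)Q_r=T_r,
$$
and for $k>r$,
\begin{align*}
I_kP_{\pi/k}&=(x_{k+1}-x_k)(y_k-x_r)\,Q_k\\
&=\bigl[(x_{k+1}-x_r)(y_k-x_k)-(x_k-x_r)(y_k-x_{k+1})\bigr]Q_k=T_k-T_{k-1},
\end{align*}
by~\eqref{eq:three} with $(a,b,c,d)=(x_r,x_k,x_{k+1},y_k)$. Summing over $k$ proves~\eqref{eq:tel}.

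Since $y_r=x_{n+1}$, we have $T_n=P_\pi$. By Lemma~\ref{lem:L}, the numbers $L(P_\pi)$ therefore satisfy the recursion~\eqref{eq:h}. They also have the initial value $L(P_\emptyset)=1$, so they equal $h(\pi)$.
\end{proof}

\begin{exam}
A path that goes below height $0$ has a down step of weight $0$. Discarding such paths from $P_{1234}$ leaves
$$
h(1234)=L(x_5x_6x_7x_8-x_2x_5x_7x_8-x_3x_5x_6x_8)=4-1-1=2.
$$
The two web permutations being counted are $1234$ and $3412$.
\end{exam}

\subsection{Proof of Theorem~\ref{thm:main}}

We first prove the recurrence.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:rec}}]
By~\eqref{eq:h} and~\eqref{eq:f}, we have $f(1,1)=f(2,1)=1$ and $f(2,2)=0$, which settles $n=1$. Assume~\eqref{eq:rec} for some $n\geq1$. For $j\in[n+1]$, let
$$
\rho_j:=2\,3\cdots j\;1\;(j+1)\cdots(n+1)\in\S_{n+1}
$$
be the permutation with $1$ in position $j$ and the other letters increasing. Note that $id_{n+2}/k=\rho_{k-1}$ for $2\leq k\leq n+2$.

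Fix $j\in[n]$, and let $T_j\in R_n$ be the polynomial~\eqref{eq:tel} for $\pi=id_n$, that is,
$$
T_j=\sum_{i=1}^jI_iP_{id_n/i}=(x_{j+1}-x_1)\prod_{v=2}^{j}(x_{n+v}-x_v)\prod_{v=j+1}^{n}(x_{n+v}-x_{v+1}).
$$
Lemmas~\ref{lem:L} and~\ref{lem:tel} and formula~\eqref{eq:f} give $L(T_j)=\sum_{i=1}^jf(n,i)$.

The permutations $\rho_j$ and $\rho_{j+1}$ agree outside positions $j$ and $j+1$. The positions where they agree contribute to both $P_{\rho_j}$ and $P_{\rho_{j+1}}$ the factor
$$
C:=\prod_{v=2}^{j}(x_{n+v}-x_v)\prod_{v=j+1}^{n}(x_{n+v+2}-x_{v+1}).
$$
With $(a,b,c,d)=(x_1,x_{j+1},x_{n+j+1},x_{n+j+2})$, identity~\eqref{eq:three} yields
\begin{align*}
P_{\rho_j}-P_{\rho_{j+1}}&=\bigl[(c-a)(d-b)-(c-b)(d-a)\bigr]C\\
&=(d-c)(b-a)\,C=I_{n+j+1}T_j.
\end{align*}
Applying $L$, and then the induction hypothesis, we obtain
\begin{equation}\label{eq:diff}
h(\rho_j)-h(\rho_{j+1})=\chi(n+j+1\text{ odd})\sum_{i=1}^jf(n,i)=f(n+1,n+1-j).
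\end{equation}

Next, $h(\pi)=0$ whenever $\pi$ has length at least two and ends in $1$. This follows from~\eqref{eq:h}, since $h(21)=0$, and for a longer such $\pi$ every $\pi/k$ again ends in $1$. In particular $h(\rho_{n+1})=0$, and summing~\eqref{eq:diff} gives
$$
h(\rho_j)=\sum_{i=1}^{n+1-j}f(n+1,i)\qquad(j\in[n+1]).
$$
Hence, for $2\leq k\leq n+2$,
$$
f(n+2,k)=\chi(k\text{ odd})\,h(\rho_{k-1})=\chi(k\text{ odd})\sum_{i=1}^{n+2-k}f(n+1,i).
$$
Finally, $f(n+2,1)=h(id_{n+1})=\sum_{i=1}^{n+1}f(n+1,i)$ by~\eqref{eq:f} and the definition of $h$. Thus~\eqref{eq:rec} holds with $n+1$ in place of $n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
The first formula holds for $n=1$, as $f(1,1)=1=s_{0,1}$. Suppose that it holds for some $n$. By~\eqref{eq:rec} and~\eqref{eq:seidel}, for $k\in[n]$,
$$
f(2n,2k-1)=\sum_{i=1}^{n-k+1}f(2n-1,2i-1)=\sum_{i=1}^{n-k+1}s_{2n-2,i}=s_{2n-1,n-k+1},
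$$
which is the second formula for $n$. In turn, for $k\in[n+1]$,
$$
f(2n+1,2k-1)=\sum_{i=1}^{n-k+1}f(2n,2i-1)=\sum_{i=k}^{n}s_{2n-1,i}=s_{2n,k},
$$
which is the first formula for $n+1$.
\end{proof}

\section{Lehmer codes and proof of Proposition~\ref{prop:code}}\label{sec:code}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:code}}]
The Lehmer code of $\sigma$ consists of $\sigma_1-1$ followed by the Lehmer code of $\sigma/\sigma_1$. The claim follows from Lemma~\ref{lem:column}(ii) by induction on $n$.
\end{proof}

Call a word of distinct integers an \emph{Andr\'e word} if it is empty, or if it has the form $u\,m\,v$, where $m$ is its least letter, $u$ and $v$ are Andr\'e words, and its greatest letter is not in $u$. By~\cite[Theorem~3.4]{HJO}, $\sigma$ is a web permutation exactly when $a_2\cdots a_l$ is an Andr\'e word for each cycle $(a_1,\ldots,a_l)$ of $\sigma$ written with its least element first. So the web permutations with matching $M_0^{(n)}$ are the permutations that satisfy this cycle condition and have only even entries in their Lehmer code. This answers~\cite[Problem~2.2]{DLP}. An example is $364512=(1,3,4,5)(2,6)$, whose code is $(2,4,2,2,0,0)$.

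Dumont and Viennot~\cite{DV} interpreted the Seidel triangle by alternating permutations whose inversion tables have only even entries. In light of Proposition~\ref{prop:code}, one may ask for a direct bijection between their permutations and those above.

\end{document}
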